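\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Exact grow-up profiles]{Exact grow-up profiles for a quasilinear heat equation with a localized reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact large time behaviour of the nonnegative solutions of
$$
u_t=(u^m)_{xx}+a(x)u^p,
$$
where $a$ is the characteristic function of an interval, in the whole grow-up range $m>0$, $0<p\le p_0=\max\{1,\frac{m+1}2\}$, and for every nontrivial bounded datum. If $p<m$ the solution approaches a self-similar solution driven by a point source, also in the critical case $p=p_0>1$, where only the limit of $t^{-1}\log u$ was known. If $p=m$ the limit has separated variables. If $p>m$ we find the limits inside the interval, outside it and at its endpoints. For $p=1>m$ the endpoints have a rate of their own, $e^{\gamma t}$, with an anomalous exponent $\gamma\in(\frac{2m}{m+1},1)$. We also obtain the exact logarithmic rate in the plane for $p<m$.
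\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large time behaviour of nonnegative solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=(u^m)_{xx}+a(x)u^p,\qquad &x\in\R,\ t>0,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $m,p>0$, $a=\one_I$ and $I=(-L,L)$. The datum is continuous, bounded, nonnegative and not identically zero. Neither integrability nor positivity on $I$ is required. Uniqueness may then fail if $p<1$, and our results apply to every solution which is bounded on finite time intervals.

Blow-up for \eqref{main} was studied in \cite{BZZ,FPV,Pinsky}. All solutions are global precisely when
$$
p\le p_0=\max\Big\{1,\frac{m+1}2\Big\},
$$
and we assume this throughout. For integrable data positive on $\overline I$, Ferreira and de Pablo \cite[Theorem 1.2]{FP} proved that there is \emph{grow-up},
\begin{equation}\label{gup}
\lim_{t\to\infty}u(x,t)=\infty\quad\text{uniformly on compact sets of }\R,
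\end{equation}
and they estimated its speed \cite[Theorems 1.3--1.5]{FP}. Write $f\sim g$ when $f/g$ stays between two positive constants. If $p<p_0$ then $u\sim t^\alpha$ on compact subsets of $I$, with $\alpha=\frac1{m+1-2p}$ for $p\le m$ and $\alpha=\frac1{1-p}$ for $p>m$. If $p=1>m$ then
\begin{equation}\label{exp}
u(x,t)\sim e^t\quad\text{on compact subsets of }I.
\end{equation}
If $p=p_0$ and $m\ge1$, they obtained for general data the limit of $t^{-1}\log u$. Finally, if $p>m$ then $u\sim t^{\frac1{1-m}}$ for $|x|>L$, provided $u_0$ has a prescribed tail.

Estimates of the same type are proved in \cite{FP2} for higher dimensions and in \cite{FP3} for a reaction on a half-line. Convergence to a self-similar solution has been shown for nonintegrable coefficients $(1+|x|)^\sigma$ in \cite{ILS}. As far as we know, no limit profile was available for \eqref{main} apart from the linear case.

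Our aim is to replace all these estimates by limits, at every point and with no condition on the tail of $u_0$. We begin with $p<m$. Put $q=m-p$, and let $G\ge0$ be the unique nonincreasing solution of
\begin{equation}\label{G}
(G^m)''=G-q\eta G'\quad(\eta>0),\qquad G(0)=1,\quad G(\infty)=0,
\end{equation}
see Lemma~\ref{lem-G}. We set $\kappa=-(G^m)'(0)>0$ and $\omega=L/\kappa$.

\begin{teo}\label{teo-sub}
Let $p<m$, $p\le p_0$, and let $u$ be a solution of \eqref{main}. Then
$$
\lim_{t\to\infty}\ \sup_{x\in\R}\left|\frac{u(x,t)}{h(t)}-G\Big(\frac{\omega|x|}{h^{m-p}(t)}\Big)\right|=0,
$$
where
\begin{enumerate}
\item $h(t)=\big((m+1-2p)\,\omega^2t\big)^{\frac1{m+1-2p}}$ if $p<p_0$;
\item $h(t)=Ae^{\omega^2t}$, for some $A=A(u)\in(0,\infty)$, if $p=p_0>1$.
\end{enumerate}
In particular $u/h\to1$ uniformly on compact sets.
\end{teo}

The heuristic reason is a balance of mass, already noticed in \cite{FPV,FP}. A solution of height $h$ spreads over a length of order $h^q$, so $I$ acts as a point source of strength $2Lh^p$. The function $hG(\omega|x|h^{-q})$ solves the diffusion equation for $x\ne0$ when $h'=\omega^2h^{2p-m}$, and it carries away the flux $2\kappa\omega h^p$. This fixes $\omega$. For instance, if $p=1<m$ then $G=(1-\frac{m-1}{\sqrt m}\eta)_+^{1/(m-1)}$, $\kappa=\sqrt m$, and $u^{m-1}/t\to\frac{m-1}mL^2$. When $p=p_0$ the balance leaves the amplitude free, and one has to exclude that it drifts or oscillates.

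For $p=m$ the limit has separated variables. Let $\lambda_0\in(0,1)$ be the principal eigenvalue of $\varphi''+a\varphi=\lambda\varphi$ in $L^2(\R)$, and let $\varphi_0>0$ be the normalized eigenfunction. The second item below is classical linear theory and is included for completeness.

\begin{teo}\label{teo-sep}
Let $p=m\le1$ and let $u$ be a solution of \eqref{main}.
\begin{enumerate}
\item If $m<1$ then $t^{-\frac1{1-m}}u(\cdot,t)\to\varphi$ uniformly in $\R$, where $\varphi$ is the unique bounded positive solution of $(\varphi^m)''+a\varphi^m=\frac1{1-m}\varphi$.
\item If $m=1$ then $e^{-\lambda_0t}u(\cdot,t)\to\big(\int u_0\varphi_0\big)\varphi_0$ uniformly in $\R$.
\end{enumerate}
\end{teo}

For $m<p\le1$ a thin layer forms at each endpoint of $I$. It is described by the equation
\begin{equation}\label{half}
U_t=(U^m)_{yy}+\one_{\{y>0\}}U^p,\qquad y\in\R,
\end{equation}
and by its self-similar solutions
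\begin{equation}\label{U}
U(y,t)=h(t)f\big(yh^b(t)\big),\quad b=\frac{p-m}2,\quad
h(t)=\begin{cases}((1-p)t)^{\frac1{1-p}},&p<1,\\ e^{\gamma t},&p=1.\end{cases}
\end{equation}
In the second case scaling does not determine $\gamma$.

\begin{teo}\label{teo-super}
Let $m<p\le1$ and let $u$ be a solution of \eqref{main}.
\begin{enumerate}
\item If $p<1$, equation \eqref{half} has a unique solution \eqref{U} with $f$ positive and nondecreasing and $f(\infty)=1$. Uniformly on compact sets of $\R$,
$$
\lim_{t\to\infty}\frac{u(x,t)}{U(L-|x|,t)}=1.
$$
\item If $p=1$, equation \eqref{half} has a solution \eqref{U}, depending only on $m$, with $\frac{2m}{m+1}<\gamma<1$, $f$ positive and increasing, $f(0)=1$ and
$$
\lim_{\xi\to\infty}\xi^{-k}f(\xi)=c_0\in(0,\infty),\qquad k=\frac{1-\gamma}{b\gamma}.
$$
There is a continuous function $\theta$, depending on $u$ and constant on each component of $\R\setminus I$, such that, uniformly on compact sets of $\R$,
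$$
\lim_{t\to\infty}\frac{u(x,t)}{U(L-|x|,t+\theta(x))}=1.
$$
\end{enumerate}
\end{teo}

\begin{cor}\label{cor-rates}
Let $m<p\le1$. For $|x|>L$,
$$
\lim_{t\to\infty}t^{-\frac1{1-m}}u(x,t)=\left(\frac{2m(1+m)}{(1-m)(|x|-L)^2}\right)^{\frac1{1-m}}.
$$
If $p<1$, then $((1-p)t)^{-\frac1{1-p}}u(x,t)$ tends to $1$ for $|x|<L$ and to $f(0)>0$ for $|x|=L$. If $p=1$, then
$$
e^{-t}u(x,t)\to c_0e^{\theta(x)}(L-|x|)^k\quad(|x|<L),\qquad
e^{-\gamma t}u(\pm L,t)\to e^{\gamma\theta(\pm L)}.
$$
\end{cor}

Thus the tail hypothesis in \cite[Theorem 1.5]{FP} can be dropped, and the outer rate given there does not extend to $x=\pm L$. We have no closed formula for $\gamma$ or, in general, for $\kappa$, and we do not treat the range $p>p_0$.

From \cite{FP} we use \eqref{gup} and \eqref{exp}, and also the idea of joining a parabola to a self-similar solution of the nonlinear flux problem studied in \cite{GL}. For $m>1$, equation \eqref{G} goes back to \cite{GP}. An exponent is selected by matching two profiles in \cite{FP3}, for $p=1<m$. Barriers with an integrable correction of the time variable are in the spirit of \cite{FM}.

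Section~\ref{sect-special} collects the comparison tools and the special solutions. Section~\ref{sect-profiles} contains the proofs of the theorems. The appendix gives the exact rate for $p<m$ in the plane, a case left open in \cite{FP2} when $m\ne1$.

\section{Comparison and special solutions}\label{sect-special}

Solutions, subsolutions and supersolutions are continuous and nonnegative, have $(w^m)_x\in L^2_{\rm loc}$, and are understood in the sense of distributions. We call $w_t=(w^m)_{xx}$ the diffusion equation. Four standard facts will be used.

\medskip
\noindent(P1) \emph{Comparison.} Let $w_1$ be a subsolution and $w_2$ a supersolution of $w_t=(w^m)_{xx}+\chi(x)w^p$, $0\le\chi\le1$, in $J\times(t_1,t_2)$, where $J$ is an interval. Suppose that $w_1\le w_2$ on the parabolic boundary, that $w_1^m=o(|x|)$ as $|x|\to\infty$ uniformly in $t$, and that $\chi(w_1^p-w_2^p)_+\le C(w_1-w_2)_+$. Then $w_1\le w_2$. To see it, test Kato's inequality (see \cite{Otto,V})
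$$
\partial_t(w_1-w_2)_+\le\partial_{xx}(w_1^m-w_2^m)_++C(w_1-w_2)_+
$$
with a cut-off $\zeta(x/R)$, apply Gronwall's lemma and let $R\to\infty$. For $p<1$ the last hypothesis holds if $w_2$ is bounded away from zero where $\chi\neq0$.

\smallskip
\noindent(P2) \emph{Compactness.} Uniformly bounded solutions of $w_t=(w^m)_{xx}+F$, with $F$ uniformly bounded, are locally equicontinuous \cite{DB}. Where they are also uniformly positive, it suffices that $F$ be the $x$-derivative of a uniformly bounded function \cite[Theorem III.10.1]{LSU}. These estimates hold up to the final time, and $(w^m)_x$ is bounded in $L^2_{\rm loc}$ by the energy inequality.

\smallskip
\noindent(P3) \emph{Strong maximum principle.} Let $V\le W$ be continuous and positive on the closure of a bounded rectangle $Q=J\times(t_1,t_2)$, with $V_x\in L^2_{\rm loc}$, $W_x$ bounded and $(W-V)_t\ge(W^m-V^m)_{xx}$. If $V=W$ at a point of $J\times\{t_2\}$, then $V\equiv W$ in $Q$. Indeed, $z=W-V$ satisfies $z_t\ge(mV^{m-1}z_x+Bz)_x$ with $B$ bounded, and the weak Harnack inequality \cite{T} applies.

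\smallskip
\noindent(P4) \emph{Positivity.} A nontrivial solution of the diffusion equation in $\R$ becomes and stays positive on any compact set. This happens instantly if $m\le1$. See \cite{V}.

\medskip
By (P4) there is $t_0$ such that $u>0$ on $\overline I\times[t_0,\infty)$. All comparisons with $u$ start at times $t\ge t_0$, so (P1) is available. We put $M=\|u(\cdot,t_0)\|_\infty$. For $p\le1$, $u$ lies below the solution of $z'=z^p$, $z(t_0)=M$. Together with comparison from below with a compactly supported datum, this shows that \eqref{gup} and \eqref{exp} hold for our class of data.

\begin{lema}\label{lem-shift}
Let $m\le1$ and $N\ge0$. If $w$ is a supersolution of the diffusion equation with $w_t\ge0$, then $(w^m+N)^{1/m}$ is a supersolution. If $w$ is a subsolution with $(w^m)_{xx}\ge0$, then $(w^m-N)_+^{1/m}$ is a subsolution.
\end{lema}
\begin{proof}
Where the new function $\tilde w$ is positive, $(\tilde w^m)_{xx}=(w^m)_{xx}$ and $\tilde w_t=(\tilde w/w)^{1-m}w_t$. Truncation by zero preserves subsolutions.
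\end{proof}

For $m<1$ the diffusion equation has the well-known solution
$$
S(x,t)=\left(\frac{2m(1+m)\,t}{(1-m)x^2}\right)^{\frac1{1-m}},\qquad x>0.
$$

\begin{lema}\label{lem-outer}
Let $m<1$. Let $z$ solve the diffusion equation for $x>0$ and large $t$, be bounded on finite time intervals, and satisfy $t^{-\frac1{1-m}}z(0,t)\to\infty$.
\begin{enumerate}
\item For every $\delta>0$, $t^{-\frac1{1-m}}z(x,t)\to S(x,1)$ uniformly for $x\ge\delta$.
\item If $Z$ satisfies the same hypotheses, $Z_t\ge0$ and $z(0,t)/Z(0,t)\to1$, then $z/Z\to1$ uniformly on bounded subsets of $[0,\infty)$.
\end{enumerate}
\end{lema}
\begin{proof}
Given $\varepsilon>0$, take $T$ and then $N$ large. By Lemma~\ref{lem-shift} and (P1),
$$
S(x+\varepsilon,t-T)\le z(x,t)\le(S^m(x,t)+N)^{1/m},\qquad t>T.
$$
This gives (1). It also shows that $Z\to\infty$ uniformly on bounded sets. Since $Z_t\ge0$ and $m<1$, $(1+\varepsilon)Z$ is a supersolution and $(1-\varepsilon)Z$ is a subsolution. In the same way we obtain
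$$
(1-\varepsilon)^mZ^m-N\le z^m\le(1+\varepsilon)^mZ^m+N
$$
for large $t$ and a suitable $N$, and (2) follows.
\end{proof}

We construct $G$ as the limit of an evolution. The evolution itself will serve as an upper barrier for data that do not decay.

\begin{lema}\label{lem-G}
Let $m>0$ and $q\ge\frac{m-1}2$. The problem
\begin{equation}\label{g}
g_\tau=(g^m)_{\eta\eta}+q\eta g_\eta-g\quad(\eta,\tau>0),\qquad g(0,\tau)=g(\eta,0)=1,
\end{equation}
has a solution with $e^{-\tau}\le g\le1$ and $g_\eta\le0$. As $\tau\to\infty$ it decreases uniformly to a solution $G$ of \eqref{G}. The function $G^m$ is convex and $C^1$, $\kappa=-(G^m)'(0)>0$, and $G$ is positive if $m\le1$.

If $q>0$, then $G$ is integrable, it is the only nonincreasing solution of \eqref{G}, it has compact support when $m>1$, and
\begin{equation}\label{flux}
-(g^m)_\eta(0,\tau)\ge\kappa\big(1-E(e^\tau)\big),\qquad
E(h)=\frac{\int_0^\infty\min\{G,1/h\}}{\int_0^\infty G}.
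\end{equation}
Here $E(h)$ decreases to $0$ as $h\to\infty$, and $E(h)\le C/h$ if $m>1$.
\end{lema}
\begin{proof}
Let $H'=H^{m-2q}$, $H(0)=1$. Since $m-2q\le1$, $H$ is global, and it tends to infinity. Let $W(x,s)$ be the solution of the diffusion equation in $x>0$ with $W(0,s)=H(s)$, $W(x,0)=1$ and $1\le W\le H$. This problem is not degenerate. Comparison with time translates gives $W_s\ge0$. Hence $W^m$ is convex in $x$ and, being bounded, nonincreasing. The formula
$$
W(x,s)=H\,g(xH^{-q},\log H)
$$
defines a solution of \eqref{g}. That problem is autonomous and $g\le1=g(\cdot,0)$, so comparison gives $g_\tau\le0$. Therefore $\kappa(\tau)=-(g^m)_\eta(0,\tau)$ is nondecreasing, and $(g^m)_{\eta\eta}\le g-q\eta g_\eta$. Integrating twice over $(0,1)$ we find $\kappa(\tau)\le2+|q|$.

The convex functions $g^m$ are thus uniformly Lipschitz. Their limit $G^m$ is convex and nonincreasing, $G(0)=1$, and $G$ is a stationary weak solution. That is,
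\begin{equation}\label{Gint}
(G^m)'(\eta)+\kappa+q\eta G(\eta)=(1+q)\int_0^\eta G.
\end{equation}
Dividing by $\eta$ and letting $\eta\to\infty$ gives $G(\infty)=0$. Hence $\kappa>0$, and the convergence is uniform by monotonicity in $\eta$. If $m\le1$, \eqref{Gint} is a Lipschitz equation for $G^m$. A zero of $G^m$ would be a double zero and would force $G\equiv0$, so $G>0$.

Now let $q>0$. Any nonincreasing solution of \eqref{G} satisfies $(G^m)''\ge G$. So it is integrable, $\eta G$ and $(G^m)'$ vanish at infinity, and $\kappa=(1+q)\int_0^\infty G$. If two such solutions satisfied $G_1>G_2$ on a maximal interval $(\eta_1,\eta_2)$, $\eta_2\le\infty$, we would get the contradiction
$$
0\ge\Big[(G_1^m-G_2^m)'+q\eta(G_1-G_2)\Big]_{\eta_1}^{\eta_2}=(1+q)\int_{\eta_1}^{\eta_2}(G_1-G_2)>0.
$$
Multiplying $(G^m)''\ge G$ by $(G^m)'$ and integrating up to infinity gives $|(G^m)'|^2\ge\frac{2m}{m+1}G^{m+1}$. For $m>1$ this forces compact support.

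Finally, the mass gained by $W$ is at most the flux through $x=0$. With $H=e^\tau$ this reads
$$
H^{1+q}\int_0^\infty\Big(g-\frac1H\Big)d\eta\le\int_1^H\kappa(\log r)\,r^q\,dr\le\frac{\kappa(\tau)H^{1+q}}{1+q}.
$$
Since $g-1/H\ge(G-1/H)_+$, we obtain \eqref{flux}.
\end{proof}

Next we find the anomalous exponent.

\begin{lema}\label{lem-gamma}
Let $p=1>m$. Equation \eqref{half} has a solution $U$ of the form \eqref{U} with the properties listed in Theorem~\ref{teo-super}(2). Moreover $k<1/m$, $f(-\infty)=0$, $U_t\ge0$, and for $y\ge0$
\begin{equation}\label{Ubounds}
\gamma U\le U_t\le U,\qquad 0\le yU_y\le kU,\qquad e^{-t}U(y,t)\searrow c_0y^k\ \text{ as }t\to\infty.
\end{equation}
\end{lema}
\begin{proof}
The profile must solve $(f^m)''+\one_{\{\xi>0\}}f=\gamma(f+b\xi f')$. For $\xi\le0$ take $f(\xi)=G(-\sqrt\gamma\,\xi)$, where $G$ and $\kappa$ are given by Lemma~\ref{lem-G} with $q=-b=\frac{m-1}2$. For $\xi\ge0$ put $f(\xi)=F(\sqrt\gamma\,\xi)$ and $\gamma=1/(1+bk)$. We then need
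$$
(F^m)''=b(\eta F'-kF),\qquad F(0)=1,\quad (F^m)'(0)=\kappa.
$$
We shoot with $k\in[0,1/m]$. While $F$ is positive, $X=\eta F'/F$ satisfies
$$
\eta X'=X(1-mX)+\frac bm\,\eta^2F^{1-m}(X-k),\qquad X(0)=0,\quad X'(0)>0.
$$
Let $\mathcal A$ be the set of $k$ for which $X>k$ somewhere, and $\mathcal B$ the set for which $X<0$ somewhere. Both are relatively open. For $0<k<1/m$, $X$ can cross the level $k$ only upwards and the level $0$ only downwards, so $k\notin\mathcal A\cap\mathcal B$. If $0\le X\le k$ throughout, then $1\le F\le C(1+\eta)^k$ and $F$ is global.

For $k=0$ the constant $0$ solves the equation for $X$. Hence $X>0$, and $0\in\mathcal A\setminus\mathcal B$. For $k=1/m$ the constant $k$ solves it. Hence $X<k$, so $1/m\notin\mathcal A$ and $F^m$ is concave. Then $Q=F^m-\eta(F^m)'\ge1$, and $(F^m)''=-\frac bmF^{1-m}Q\le-\frac bm$ as long as $F\ge1$. So $F'$ changes sign and $1/m\in\mathcal B$.

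By connectedness some $k\in(0,1/m)$ lies in neither set. For this value $0<X<k$ on $(0,\infty)$, and $\frac{2m}{m+1}<\gamma<1$. Since $(F^m)''=-bF(k-X)$, $F\ge1$ and $F'>0$, we have $b\int_0^\infty(k-X)\,d\eta\le\kappa$. As $(\log(\eta^{-k}F))'=(X-k)/\eta$, the function $\eta^{-k}F$ decreases to a positive limit. For $y\ge0$ we have $U_t=\gamma(1+bX)U$, and \eqref{Ubounds} follows. For $y<0$, $U_t\ge0$ because $G^m$ is convex.
\end{proof}

\section{Grow-up profiles}\label{sect-profiles}

We go through the regions of the parameters one at a time.

\subsection{The linear case $m=p=1$}

\begin{proof}[Proof of Theorem~\ref{teo-sep}(2)]
The operator $\mathcal H=\partial_{xx}+a$ is self-adjoint in $L^2(\R)$. The eigenvalue $\lambda_0>0$ is simple, and the rest of the spectrum lies below some $\lambda_1\in(0,\lambda_0)$. Write
$$
u(t)=e^{t\partial_{xx}}u_0+\int_0^te^{(t-s)\mathcal H}\big(a\,e^{s\partial_{xx}}u_0\big)\,ds.
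$$
The first term is bounded in $L^\infty$. The component of the second one orthogonal to $\varphi_0$ is $O(e^{\lambda_1t})$ in $L^2$. Also, $\int u\varphi_0=e^{\lambda_0t}\int u_0\varphi_0$. Hence $u(t)-e^{\lambda_0t}(\int u_0\varphi_0)\varphi_0=O(e^{\lambda_1t})$ in $L^2+L^\infty$. We conclude by applying $e^{\mathcal H}$, which is bounded from $L^2+L^\infty$ to $L^\infty$.
\end{proof}

\subsection{The supercritical case $m\le p\le1$, $m<1$}

\begin{proof}[Proof of Theorem~\ref{teo-sep}(1)]
The equation for $\psi=\varphi^m$ is $\psi''+a\psi=\frac1{1-m}\psi^{1/m}$. Small multiples of $\varphi_0$ are subsolutions and large constants are supersolutions, so a bounded positive solution exists. Any such solution is convex outside $I$, and therefore tends to zero at infinity.

Fix $\delta\in(0,1)$ and put $\psi_\pm=((1\pm\delta)\psi\pm\varepsilon)_+$. Where $\psi_\pm>0$,
$$
\psi_\pm''+a\psi_\pm=\frac{1\pm\delta}{1-m}\,\psi^{1/m}\pm a\varepsilon.
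$$
Recall that $1/m>1$ and $\min_{\overline I}\psi>0$. For all small $\varepsilon$ it follows that $t^{\frac1{1-m}}\psi_+^{1/m}$ is a supersolution of the equation in \eqref{main} and $t^{\frac1{1-m}}\psi_-^{1/m}$ is a subsolution. Since $\psi_+\ge\varepsilon$, for $T$ large we get
$$
(t-t_0)^{\frac1{1-m}}\psi_-^{1/m}\le u\le(t+T)^{\frac1{1-m}}\psi_+^{1/m},\qquad t\ge t_0.
$$
Letting $t\to\infty$, $\varepsilon\to0$ and $\delta\to0$ proves the convergence, and with it the uniqueness of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-super}(1)]
Here $h$ is given by \eqref{U}, and $u\le h(t+C)$ for $t\ge t_0$.

\textsc{Step} $i)$ \emph{A lower bound near the endpoints.} Let $\zeta$ be smooth, concave and nondecreasing, with $\zeta(s)=s$ for $s\le1/2$ and $\zeta(s)=1$ for $s\ge2$. Put $\phi(\xi)=\varepsilon\zeta^{1/m}(\xi/R)$ for $\xi\ge0$. Concavity gives $\xi\phi'\le\phi/m$, so $\phi+b\xi\phi'\le\frac12\phi^p$ for $\varepsilon$ small. Since $(\phi^m)''$ vanishes where $\zeta<1/2$, we have $|(\phi^m)''|\le\frac12\phi^p$ for $R$ large. Thus $h\,\phi((L-|x|)h^b)$ is a subsolution in $I$ as soon as $Lh^b>2R$, and it vanishes at $\pm L$. By \eqref{gup} there is $T$ such that, for large $t$,
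\begin{equation}\label{low}
u(x,t+T)\ge\varepsilon h(t)\quad\text{if }L-|x|\ge2Rh^{-b}(t).
\end{equation}

\textsc{Step} $ii)$ \emph{Uniqueness for the limit problem.} Let $\mathcal K$ be the set of solutions $V\le h(t)$ of \eqref{half} in $\R\times(0,\infty)$ which are bounded away from zero on $[0,\infty)\times[t_1,t_2]$ whenever $0<t_1<t_2$. They all vanish at $t=0$. If $V_1,V_2\in\mathcal K$, $\delta>0$ and $\delta'\ge0$, then $V_2(y+\delta',t+\delta)$ is a supersolution, and (P1) gives
$$
V_1(y,t)\le V_2(y+\delta',t+\delta).
$$
So $\mathcal K$ has at most one element $U$, and $U$ is nondecreasing in both variables. Since $\mathcal K$ is invariant under $V\mapsto\Lambda^{-1}V(\Lambda^{-b}y,\Lambda^{1-p}t)$, $U$ has the form \eqref{U}. Conversely, any solution as in the statement belongs to $\mathcal K$. The same comparison shows that $h$ is the only solution of $V_t=(V^m)_{yy}+V^p$ in $\R\times(0,\infty)$ with $\varepsilon h\le V\le h$.

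\textsc{Step} $iii)$ \emph{Convergence.} Let $t_n\to\infty$, $\Lambda_n=t_n^{1/(1-p)}$, $x_n\in[-L,0]$, and
$$
u_n(y,t)=\Lambda_n^{-1}u(x_n+\Lambda_n^{-b}y,\,t_nt).
$$
By (P2), subsequences converge locally uniformly in $\R\times(0,\infty)$.

If $x_n=-L$, any limit $V$ solves \eqref{half} and $V\le h$. By \eqref{low}, $V\ge\varepsilon h$ for $y>2Rh^{-b}$, and by (P4), $V>0$ everywhere. Hence $V\in\mathcal K$. So $U$ exists and $u_n\to U$.

If $(x_n+L)\Lambda_n^b\to\infty$, any limit solves the equation with reaction on the whole line and lies between $\varepsilon h$ and $h$. So $u_n\to h$. The same argument applies to the translates $U(y+y_n,t)$ with $y_n\to\infty$, and gives $f(\infty)=1$.

Taking $t=1$ in these two cases we get $u(x,t)/U(x+L,t)\to1$ uniformly for $x\in[-L,0]$. The interval $[0,L]$ is symmetric. Since $p>m$, Lemma~\ref{lem-outer}(2) extends the convergence to bounded subsets of $\R\setminus I$.
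\end{proof}

For $p=1$ all time translates of $U$ are self-similar, and we must show that $u$ selects one of them at each endpoint. The following barriers absorb the tail of $u_0$.

\begin{lema}\label{lem-bar1}
Let $p=1>m$. There is $K=K(m)\ge1$ with the following property. Let $N>0$, $KNe^{-m\gamma\sigma_0}\le1/2$, and
$$
\sigma_\pm'=1\pm KNe^{-m\gamma\sigma_\pm},\quad\sigma_\pm(0)=\sigma_0,\qquad
w_\pm(y,t)=\big(U^m(y,\sigma_\pm(t))\pm N\big)_+^{1/m}.
$$
Then $w_+$ is a supersolution and $w_-$ is a subsolution of \eqref{half} for $t>0$, and $|\sigma_\pm(t)-t-\sigma_0|\le CNe^{-m\gamma\sigma_0}$.
\end{lema}
\begin{proof}
The bound on $\sigma_\pm$ follows from $\sigma_\pm'\ge1/2$. In $y<0$ we use Lemma~\ref{lem-shift}, and $w_\pm^m$ is $C^1$ across $y=0$. In $y>0$ we have $U\ge e^{\gamma\sigma_\pm}$. So $\rho=w_\pm/U$ satisfies
$$
|\rho-1|\le\gamma KNe^{-m\gamma\sigma_\pm}=\gamma|\sigma_\pm'-1|
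$$
for a suitable $K$. There
$$
\partial_tw_\pm-(w_\pm^m)_{yy}-w_\pm=(\rho^{1-m}\sigma_\pm'-1)U_t-(\rho-1)U,
$$
and this has the required sign because $U_t\ge\gamma U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-super}(2)]
We work in $x\le0$, the other half being symmetric, and we regard $u$ as a function of $y=x+L$. It solves \eqref{half} for $y<2L$. For $0\le y\le L$ and $t\ge t_0$, \eqref{Ubounds} allows us to define $\theta(y,t)$ by
$$
u(y,t)=U(y,t+\theta(y,t)).
$$

\textsc{Step} $i)$ \emph{$\theta$ is bounded.} We compare in $\{y<L\}$. On $y=L$ both $u$ and $U$ are of order $e^t$, by \eqref{exp} and \eqref{Ubounds}. Hence $u(y,t+t_0)\le w_+(y,t)$ if $N=M^m$ and $\sigma_0$ is large. On the other hand, $w_-(\cdot,0)$ has compact support in $(-\infty,L]$. So, for fixed $N$ and $\sigma_0$, \eqref{gup} and \eqref{exp} give $u(y,t+T)\ge w_-(y,t)$ if $T$ is large. Therefore, for $y\le L$ and large $t$,
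\begin{equation}\label{sandwich}
U^m(y,t-C)-C\le u^m(y,t)\le U^m(y,t+C)+C.
\end{equation}
By \eqref{Ubounds}, $\theta$ is bounded.

\textsc{Step} $ii)$ \emph{Interior convergence.} Inside $I$ the function $e^{-t}u$ solves the diffusion equation in the time variable
\begin{equation}\label{tau}
\tau=-\frac{e^{-(1-m)t}}{1-m}<0.
\end{equation}
By \eqref{exp} and (P2), it extends continuously up to $\tau=0$, with positive values. So $\theta(y,t)$ converges as $t\to\infty$, locally uniformly in $(0,L]$, to a continuous function $\theta(y)$.

\textsc{Step} $iii)$ \emph{Rescaling at the endpoint.} Let $\bar\theta$ be the upper limit of $\theta(y,t)$ as $(y,t)\to(0,\infty)$ with $y\ge0$. Let it be attained along $(y_n,t_n)$, and put $\bar U(y,t)=U(y,t+\bar\theta)$. Define $s_n\to\infty$ by $e^{-\gamma bs_n}=\max\{y_n,e^{-\gamma bt_n}\}$, and set
$$
u_n(y,t)=e^{-\gamma s_n}u(e^{-\gamma bs_n}y,\,t+s_n).
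$$
This scaling preserves \eqref{half} and fixes every time translate of $U$. By \eqref{sandwich} and (P2), a subsequence converges locally uniformly in $\R^2$ to a positive solution $V$ of \eqref{half}. Using the variable \eqref{tau}, (P2) also gives
\begin{equation}\label{unif}
e^{-t}u_n\to e^{-t}V\quad\text{uniformly on }[1/2,2]\times[0,\infty).
\end{equation}
By the definition of $\bar\theta$, $V\le\bar U$ for $y\ge0$. Given $\varepsilon>0$, we have $u(0,t)\le\bar U(0,t+\varepsilon)$ for large $t$. By Lemma~\ref{lem-shift}, $u^m\le\bar U^m(y,t+\varepsilon)+N$ in $y<0$ for some $N$ and large $t$. The constant $N$ disappears in the limit, so $V\le\bar U$ everywhere.

The rescaled points $(y_ne^{\gamma bs_n},t_n-s_n)$ lie in
$$
\big([0,1]\times\{0\}\big)\cup\big(\{1\}\times[0,\infty)\big).
$$
If they accumulate at a finite point, then $V=\bar U$ at that point. Otherwise \eqref{unif} shows that $e^{-t}V$ and $e^{-t}\bar U$ touch at $y=1$, $\tau=0$. Then (P3), in the variable $\tau$, gives $V(1,0)=\bar U(1,0)$. In both cases $V$ touches $\bar U$ at some finite time $t\ge0$, and (P3) yields $V\equiv\bar U$ for $t\le0$. Since $km<1$, we have $\bar U^m=o(|y|)$, and (P1) gives $V\equiv\bar U$ for all $t$.

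\textsc{Step} $iv)$ \emph{The upper limit is a limit.} Take $w_-$ with $\sigma_0=\bar\theta-\varepsilon$, $0<\varepsilon<1$, and $N$ small. At $t=0$ it has compact support in $(-\infty,1]$ and lies strictly below $\bar U$. On $y=1$ we have $w_-\le e^{-\gamma\varepsilon}\bar U$. By Step $iii)$, and in particular by \eqref{unif}, there is $n$ such that $w_-\le u_n$ on the parabolic boundary of $\{y<1,\ t>0\}$. Then the inequality also holds inside. Undoing the scaling for this $n$,
$$
\liminf_{(y,t)\to(0,\infty)}\theta(y,t)\ge\bar\theta-\varepsilon-CN,
$$
with $C$ independent of $\varepsilon$ and $N$. So $\theta(y,t)\to\bar\theta$ as $(y,t)\to(0,\infty)$.

Together with Step $ii)$, this shows that $\theta(\cdot,t)$ converges uniformly on $[0,L]$ to a continuous function with $\theta(0)=\bar\theta$. By \eqref{Ubounds} the theorem holds in $\overline I$. Lemma~\ref{lem-outer}(2) extends it outside.
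\end{proof}

Corollary~\ref{cor-rates} now follows from Theorem~\ref{teo-super}, formulas \eqref{U} and \eqref{Ubounds}, and Lemma~\ref{lem-outer}(1).

\subsection{The subcritical case $p<m$}

Here $q=m-p>0$, and $q\ge\frac{m-1}2$ with equality exactly when $p=p_0>1$. Put $P(x)=\frac12(L^2-x^2)$, and let $G$, $g$ and $E$ be as in Lemma~\ref{lem-G}. In \cite{FP} the flux of the barriers is off by a fixed factor. We let that factor tend to one as the height $h$ grows. Define
$$
\ell_-=1-Kh^{-q},\qquad \mu=1+L^2h^{-q},\qquad \ell_+=\frac{\mu}{1-E(h/M)},
$$
where $K=1+\omega^2(1+L^2/2)^{1/m}$. For each sign, let $h=h_\pm(t)$ solve
\begin{equation}\label{ode}
h'=\omega^2\ell_\pm^2(h)\,h^{p-q},
\end{equation}
and put $\eta=\omega\ell_\pm(h)(|x|-L)h^{-q}$. With $N=1$ if $m\le1$ and $N=0$ if $m>1$, set
$$
w_-^m=\begin{cases}h^m+\ell_-h^pP-N,&|x|\le L,\\ (h^mG^m(\eta)-N)_+,&|x|\ge L,\end{cases}
$$
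$$
w_+^m=\begin{cases}h^m+\mu h^pP,&|x|\le L,\\ h^mg^m(\eta,\log(h/M)),&|x|\ge L.\end{cases}
$$

\begin{lema}\label{lem-bar2}
There is $h_0$ such that, if $h_\pm(0)\ge h_0$, then $w_-$ is a subsolution of the equation in \eqref{main} with compact support in $x$, and $w_+\ge M$ is a supersolution. Moreover,
\begin{equation}\label{shape}
\sup_{x\in\R}\big|w_\pm/h-G(\omega|x|h^{-q})\big|\to0\quad\text{as }h\to\infty.
\end{equation}
\end{lema}
\begin{proof}
Take $h_0>\max\{1,M\}$ so large that $\ell_-\ge1/2$ and $\mu\le2$ for $h\ge h_0$. Since $p-q\le1$, the solutions of \eqref{ode} are global, and they increase to infinity. The statements on the support, on the lower bound and on \eqref{shape} follow from Lemma~\ref{lem-G}.

We start with $w_-$. Let $w$ be the same function with $N=0$. For $|x|>L$, since $\ell_-$ increases with time,
$$
w_t=h'(G-q\eta G')+h\eta G'\,\frac{\partial_t\ell_-}{\ell_-}\le h'(G^m)''=(w^m)_{xx}.
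$$
If $m\le1$ we then apply Lemma~\ref{lem-shift}. At $x=L$ both one-sided derivatives of $w^m$ equal $-L\ell_-h^p$, because $\kappa\omega=L$. In $I$ we have $w=h(1+\ell_-h^{-q}P)^{1/m}$, and $\ell_-h^{-q}$ is nonincreasing in $h$. So $w_t\le(K-1)h^{p-q}$, and the same bound holds for $\partial_tw_-$. On the other hand, as $p<m$ and $q<m$,
$$
(w_-^m)_{xx}+w_-^p\ge-\ell_-h^p+h^p(1-h^{-m})\ge(K-1)h^{p-q}.
$$
Hence $w_-$ is a subsolution.

We turn to $w_+$. For $|x|>L$, since $\ell_+$ decreases with time and $g_\eta\le0$, equation \eqref{g} gives
$$
\partial_tw_+\ge h'(g_\tau+g-q\eta g_\eta)=h'(g^m)_{\eta\eta}=(w_+^m)_{xx}.
$$
By \eqref{flux},
$$
-(w_+^m)_x(L^+,t)\ge\omega\kappa\mu h^p=-(w_+^m)_x(L^-,t),
$$
so the corners at $\pm L$ have the correct sign. In $I$ we have $\partial_tw_+\ge0$ if $h_0$ is large, because $p<m$. Also,
$$
w_+^p\le h^p(1+\mu h^{-q}P)\le\mu h^p=-(w_+^m)_{xx}.
$$
Hence $w_+$ is a supersolution.
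\end{proof}

By \eqref{gup} and (P1), there is $T$ such that
\begin{equation}\label{between}
w_-(x,t-T)\le u(x,t)\le w_+(x,t-t_0),\qquad t\ge T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo-sub}(1)]
Since $\ell_\pm\to1$, \eqref{ode} gives
$$
h_\pm^{m+1-2p}(t)/t\to(m+1-2p)\omega^2.
$$
The result follows from \eqref{shape} and \eqref{between}, because $G$ is continuous and vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-sub}(2)]
Now $m>1$, $p-q=1$, and $G$ has compact support. Put $\lambda=\omega^2$ and
$$
U_A(x,t)=Ae^{\lambda t}\,G\big(\omega|x|(Ae^{\lambda t})^{-q}\big),\qquad A>0.
$$
These functions solve
\begin{equation}\label{dirac}
V_t=(V^m)_{xx}+2L\,V^p\delta_0.
\end{equation}

\textsc{Step} $i)$ \emph{The order of growth.} We have $\ell_\pm=1+O(h^{-\min\{q,1\}})$, and $h_\pm$ grows at least exponentially. So $\ell_\pm^2-1$ is integrable in time, and $e^{-\lambda t}h_\pm(t)$ has a finite positive limit. In particular, since $h_-(t)\ge h_-(0)e^{\lambda t/4}$,
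\begin{equation}\label{loss}
\lim_{t\to\infty}e^{-\lambda t}h_-(t)\ge h_-(0)\big(1-Ch_-^{-q}(0)\big),
\end{equation}
with $C$ independent of $h_-(0)$. By \eqref{between},
$$
A=\limsup_{t\to\infty}e^{-\lambda t}\|u(\cdot,t)\|_\infty\in(0,\infty).
$$

\textsc{Step} $ii)$ \emph{The upper estimate.} Let $A'>A$ and $h=A'e^{\lambda t}$. Choose $T'$ such that $u\le h$ for $t\ge T'$. The function
$$
h\,g\big(\omega(|x|-L)h^{-q},\lambda(t-T')\big)
$$
solves the diffusion equation in $\{|x|>L,\ t>T'\}$ and equals $h$ on the parabolic boundary. Hence it lies above $u$ there. Letting $t\to\infty$ and then $A'\searrow A$, we get
\begin{equation}\label{upper}
u\le U_A+o(e^{\lambda t})\quad\text{uniformly in }\R.
\end{equation}

\textsc{Step} $iii)$ \emph{Convergence along a sequence.} Let the upper limit $A$ be attained along $t_n\to\infty$, and set
$$
u_n(x,t)=e^{-\lambda t_n}u(e^{q\lambda t_n}x,\,t_n+t).
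$$
Then $\partial_tu_n=(u_n^m)_{xx}+a_nu_n^p$, where $a_n(x)=e^{q\lambda t_n}a(e^{q\lambda t_n}x)$ has integral $2L$ and concentrates at the origin. By \eqref{between}, on each bounded time interval the $u_n$ are uniformly bounded, and uniformly positive in a fixed neighbourhood of $x=0$. In that neighbourhood $a_nu_n^p$ is the derivative of a uniformly bounded function, and outside it the reaction vanishes for large $n$. By (P2), a subsequence converges locally uniformly to a solution $V$ of \eqref{dirac}.

By \eqref{upper}, $V\le U_A$. The same estimate shows that points at which $u_n(\cdot,0)$ tends to $A$ must tend to the origin, since $G(\eta)<1$ for $\eta>0$. So $V(0,0)=U_A(0,0)$. Moreover $(U_A-V)_t\ge(U_A^m-V^m)_{xx}$. Consider the interval $J=\{U_A(\cdot,0)>0\}$. The set of $x\in J$ with $V(x,0)=U_A(x,0)$ is nonempty and closed in $J$, and it is open by (P3). Thus $V(\cdot,0)=U_A(\cdot,0)$.

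\textsc{Step} $iv)$ \emph{The lower estimate.} Let $0<A'<A$, and take $w_-$ with $h_-(0)=A'e^{\lambda t_n}$. Rescaled as in Step $iii)$, its initial value converges uniformly to $U_{A'}(\cdot,0)$, and the supports converge as well. On the support of $U_{A'}(\cdot,0)$, which is a compact subset of $J$, we have $U_{A'}(\cdot,0)<U_A(\cdot,0)$. Therefore $w_-(\cdot,0)\le u(\cdot,t_n)$ for large $n$, and so $w_-(\cdot,t-t_n)\le u(\cdot,t)$ for all $t\ge t_n$. By \eqref{shape} and \eqref{loss},
$$
u\ge U_{A''}-o(e^{\lambda t})\quad\text{uniformly in }\R,\qquad A''=A'\big(1-C(A'e^{\lambda t_n})^{-q}\big).
$$
Since $A''$ can be made arbitrarily close to $A$, this and \eqref{upper} finish the proof.
\end{proof}

\section*{Appendix: the logarithmic rate in the plane}
\setcounter{teo}{0}\renewcommand{\theteo}{A.\arabic{teo}}

Consider $u_t=\Delta u^m+a(x)u^p$ in $\R^N$, where $a$ is the characteristic function of the ball $B=\{|x|<L\}$ and $0<p<m$. By \cite[Theorems 1.3 and 1.4]{FP2}, solutions with integrable bounded data are bounded if $N\ge3$, while if $N=2$ they tend to infinity uniformly on compact sets. As before, the latter extends by comparison to our class of data. For $N=2$ and $m=1$ it is also proved there that $u\sim(\log t)^{1/(1-p)}$.

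\begin{teo}
Let $N=2$ and $0<p<m$, and let $u_0$ be continuous, bounded, nonnegative and nontrivial. Then, uniformly on compact sets,
$$
\lim_{t\to\infty}\frac{u^{m-p}(x,t)}{\log t}=\frac{L^2}4.
$$
\end{teo}
\begin{proof}
Property (P1) holds for bounded functions in the plane, by using a logarithmic cut-off, and (P4) holds as well. We take $t_0$ and $M$ as before. For $\beta>0$ and large $t$ put
$$
h^{m-p}=\beta^2L^2\log t,\qquad K(t)=2\beta h^p.
$$
We construct a supersolution $w\ge M$ for each $\beta>1/2$, and a compactly supported subsolution $w$ for each $\beta<1/2$. Both are valid for large $t$ and satisfy $w/h\to1$ on compact sets. The theorem follows by comparison, after a shift in time, and by letting $\beta\to1/2$.

Let $\beta>1/2$ and $\Gamma(\cdot,s)=\int_0^se^{\sigma\Delta}a\,d\sigma$. Then $\Gamma_s=\Delta\Gamma+a\ge0$, $\Gamma$ is largest at the origin, and $\Gamma=\frac{L^2}4\log s+O(1)$ on compact sets. Take
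$$
w^m=M^m+K(t)\,\Gamma(x,t^{2\beta}).
$$
Since $M\le w\le(1+o(1))h$, for large $t$ we have $w^p\le K$ and
$$
w_t\ge\frac{2\beta}m\,t^{2\beta-1}w^{1-m}K\Gamma_s\ge K\Gamma_s=\Delta w^m+aK.
$$
So $w$ is a supersolution.

Let $\beta<1/2$. Put $R=t^\beta$, $r=|x|$ and $j(s)=\min\{s/2,L^2/(2s)\}$, and take
$$
w^m=K(t)\,\Phi,\qquad\Phi=\int_r^\infty j(s)\Big(1-\frac sR\Big)_+^{1/m}ds.
$$
On compact sets $\Phi=\frac{L^2}2\log R+O(1)$, and $\Phi$ is $C^1$ across $r=R$. For $r<R$, with $z=1-r/R$,
$$
\Delta\Phi=-az^{1/m}+\frac{j(r)}{mR}\,z^{1/m-1},
$$
$$
cz^{1+1/m}\le\Phi\le Cz^{1+1/m}\log t,\qquad 0\le\Phi_t\le\frac Ct\,z^{1/m}.
$$
Hence $w_t\le t^{-1}(\log t)^Cz^{1/m-1}$ for large $t$. For $L<r<R$ we have $\Delta w^m\ge ct^{-2\beta}z^{1/m-1}\ge w_t$. In $B$,
$$
\Delta w^m+w^p\ge(1-2\beta-o(1))h^p\ge w_t.
$$
So $w$ is a subsolution.
\end{proof}

\end{document}
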